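\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Hy{\mathbb{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\s{\mathfrak{s}}
\newcommand\HFred{HF_{\mathrm{red}}}


\title{On Reduced Heegaard Floer Homology and the Integral Cohomology Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidman showed that for a torsion Spin$^c$ structure, $HF^\infty$ of a three-manifold depends only on the integral cohomology ring. We ask how much \emph{reduced} Floer homology the ring forces. We prove that the Chern classes supporting $\HFred$ determine the triple cup product form up to finitely many possibilities. More precisely, a form of height $h$ forces reduced homology at distance of order $h^{1/3}$ from the origin, and this exponent is sharp. The main step is a cubic inequality between the cup product and the Thurston norm, with a universal constant, for all closed oriented three-manifolds. It also bounds Milnor's triple linking number by a product of genera. Torsion behaves in the opposite way: for each $k$, all but finitely many surgery equivalence classes whose first homology is finite with a cyclic subgroup of index at most $k$ contain an L-space.
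\end{abstract}

\section{Introduction}

The Heegaard Floer homology of a closed, connected, oriented three-manifold $Y$ has two parts of quite different character. The first, $HF^\infty$, is classical. Lidman \cite{lidman} proved that in a torsion Spin$^c$ structure it is determined by the integral cohomology ring, and Lin and Miller Eismeier \cite{lme} later described its monopole counterpart by an explicit complex over $\Z$. Lidman's argument rests on \emph{surgery equivalence}, the relation generated by $\pm1$ surgeries on nullhomologous knots. These surgeries preserve $HF^\infty$, and the equivalence classes were described cohomologically by Cochran, Gerges and Orr \cite{cgo}.

The second part, $\HFred$, can be made as large as one likes by the same surgeries. It is much less clear how small it can be made. In other words, how much reduced Floer homology is forced by the cohomology ring?

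Write $b=b_1(Y)$, and let $a_Y(x,y,z)=\langle x\smile y\smile z,[Y]\rangle$ be the triple cup product form on $H^1(Y;\Z)$. The \emph{height} $h(Y)$ is the minimum, over bases $x_1,\dots,x_b$, of $\max|a_Y(x_i,x_j,x_k)|$. On the Floer side, let
\[
\cB(Y)=\{c_1(\s): \HFred(Y,\s;\Q)\neq0\}\subset H^2(Y;\Z)/\mathrm{Tors}.
\]
The \emph{width} $w(Y)$ is the least $w\geq1$ such that $\cB(Y)\subset[-w,w]^b$ in some basis of this lattice.

\begin{theorem}\label{width}
There is a universal constant $C$ such that every $Y$ satisfies
\[
h(Y)\leq C\,b^3\,w(Y)^3 .
\]
In particular, $\cB(Y)$ determines $a_Y$ up to finitely many isomorphism classes. Conversely, if $H_1(Y;\Z)$ is torsion-free and $a_Y\neq0$, then $Y$ is surgery equivalent to a manifold $Y'$ with $w(Y')\leq 6b^2\,h(Y)^{1/3}$.
\end{theorem}

So for fixed $b$, the least width in such a surgery equivalence class is comparable to the cube root of the height. We can also say exactly when the reduced part can be removed altogether.

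\begin{theorem}\label{vanishing}
If $\HFred(Y;\Q)=0$, then $a_Y$ is a direct sum of copies of $a_{\T^3}$ and a zero form. A surgery equivalence class with torsion-free $H_1$ contains a manifold with $\HFred=0$ if and only if it contains a connected sum of copies of $\T^3$ and $S^2\times S^1$.
\end{theorem}

A rational homology sphere can have nonzero triple cup products mod $n$, and it is remarked in \cite{lidman} that $HF^\infty$ does not see them. One might expect these products to force reduced homology as well. In a wide range they do not.

\begin{theorem}\label{lspaces}
Fix $k\geq1$. Among the surgery equivalence classes of rational homology spheres whose first homology has a cyclic subgroup of index at most $k$, all but finitely many contain an L-space. In particular, if $Y$ is any rational homology sphere, then $Y\#L$ is surgery equivalent to an L-space for all but finitely many lens spaces $L$.
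\end{theorem}

We do not know whether the finitely many exceptions ever occur.

Behind Theorem~\ref{width} is a statement about the Thurston norm $\|\cdot\|$ on $H^1(Y;\Z)$. Put $|x|=\max\{1,\|x\|\}$, and let $\cN\subset H^1(Y;\Z)$ be the subgroup of classes of norm zero.

\begin{theorem}\label{cubic}
There is a universal constant $C$ with the following property. For every $Y$, one can choose a basis of $\cN$ and a representative of each coset of $\cN$ so that any three of the chosen classes satisfy
\[
|a_Y(x,y,z)|\leq C\,|x|\,|y|\,|z| .
\]
In particular, if $\cN=0$, then this holds for all classes.
\end{theorem}

Some choice is needed: in a surface times a circle, two vertical tori and a horizontal surface can have arbitrarily large triple intersection number. No choice is needed when $b=3$ and the classes form a basis, and this gives a statement about links.

\begin{corollary}\label{links}
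Suppose each component $L_i$ of a three-component link in $S^3$ bounds an orientable surface of genus $g_i$ that is disjoint from the other two components. Then Milnor's invariant satisfies
\[
|\bar\mu(123)|\leq C\,g_1g_2g_3
\]
for a universal constant $C$. For all $g_1,g_2,g_3\geq 1$ there is such a link with $|\bar\mu(123)|=g_1g_2g_3$.
\end{corollary}

The classical bound on the genus of a surface dual to $x$ uses the rank of $a_Y(x,\cdot,\cdot)$, and so does not change when $a_Y$ is multiplied by a large integer. For closed hyperbolic manifolds, the comparison of harmonic and Thurston norms by Brock and Dunfield \cite{bd} yields a cubic inequality whose constant depends on the injectivity radius. Our treatment of the thin part removes this dependence, and is in the spirit of the bounds of Kapovich and Belegradek on intersection numbers in hyperbolic manifolds (see \cite{belegradek}) and of Agol's bound on boundary slopes \cite{agolbounds}. The L-spaces in Theorem~\ref{lspaces} are Agol's chainmail L-spaces \cite{agolchain}. It follows quickly from his work that they realize any prescribed cohomological data mod $n$. What is new here is exact control of the integral homology and the fundamental class.

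The paper is organized as follows. Section~\ref{passing} derives the first part of Theorem~\ref{width} and the inequality of Corollary~\ref{links} from Theorem~\ref{cubic}, and Section~\ref{models} constructs the extremal examples. To prove Theorem~\ref{cubic}, we represent classes by closed forms on each piece of the JSJ decomposition and then glue. The hyperbolic pieces are treated in Section~\ref{hyperbolic} and the gluing in Section~\ref{composing}. The last three sections are independent of these and prove Theorem~\ref{lspaces}. Throughout, $C$ denotes a universal constant which may change from line to line.

\section{Passing to the Thurston Norm}\label{passing}

We use two known results. For a finitely generated abelian group $G$, we write $H_*(G)$ for the integral homology of $K(G,1)$.

\begin{theorem}[Cochran--Gerges--Orr {\cite[Theorem 3.1]{cgo}}]\label{cgothm}
The manifolds $Y$ and $Y'$ are surgery equivalent if and only if some isomorphism $H_1(Y)\to H_1(Y')$ carries the image of $[Y]$ in $H_3(H_1(Y))$ to the image of $[Y']$. When $H_1$ is torsion-free, this means that it identifies $a_Y$ with $a_{Y'}$.
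\end{theorem}

\begin{theorem}[Ozsv\'ath--Szab\'o, Hedden--Ni]\label{detect}
For $x\in H^1(Y;\Z)$, the norm $\|x\|$ is the maximum of $|\langle c\smile x,[Y]\rangle|$ over $c\in\cB(Y)\cup\{0\}$.
\end{theorem}

Here one inequality is the adjunction inequality of \cite{hfpa}. The other is the untwisted version \cite[Theorem 2.2]{heddenni} of the nonvanishing theorem of \cite{genusbounds}, together with the connected sum formula and the fact that $HF^+=\HFred$ in nontorsion Spin$^c$ structures. It follows that $w(Y)$ is the minimum over bases of $\max_i|x_i|$.

The following standard fact is proved by putting a basis in triangular form.

\begin{lemma}\label{lattice}
If $v_1,\dots,v_r$ are linearly independent elements of a lattice of rank $r$, then the lattice has a basis contained in $\{\sum t_iv_i:0\leq t_i\leq1\}$.
\end{lemma}

\begin{proof}[Proof of the first part of Theorem~\ref{width}, assuming Theorem~\ref{cubic}]
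Take a basis of $H^1(Y;\Z)$ with $|x_i|\leq w(Y)$. The quotient $H^1(Y;\Z)/\cN$ is a lattice to which the norm descends. By Lemma~\ref{lattice}, it has a basis whose elements have norm at most $b\,w(Y)$. Their chosen representatives and the chosen basis of $\cN$ together form a basis of $H^1(Y;\Z)$, and Theorem~\ref{cubic} bounds the entries of $a_Y$ in this basis. There are only finitely many forms of given rank and bounded height.
\end{proof}

\begin{proof}[Proof of the inequality in Corollary~\ref{links}]
Let $Y$ be $0$-surgery on the link. The capped-off surfaces are dual to a basis $x_1,x_2,x_3$, and $a_Y(x_1,x_2,x_3)=\pm\bar\mu(123)$ \cite{turaev}. If some $g_i=0$, this product vanishes. Otherwise $|x_i|\leq2g_i$. Select a maximal subset of the $x_i$ that is independent modulo $\cN$. The chosen representatives of their cosets and the chosen basis of $\cN$ span a subgroup of finite index. The product of these three classes is therefore a nonzero integer times $a_Y(x_1,x_2,x_3)$, and by Theorem~\ref{cubic} its absolute value is at most $C|x_1||x_2||x_3|$.
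\end{proof}

\section{Model Manifolds}\label{models}

Each component of the Borromean rings bounds a genus one surface disjoint from the other two. Replace the $i$th component by its $(g_i,1)$-cable. The cable bounds $g_i$ parallel copies of the surface joined by $g_i-1$ bands, which is a surface of genus $g_i$. The triple linking number is multilinear under cabling, so it becomes $\pm g_1g_2g_3$. This finishes Corollary~\ref{links}.

For general $b$, we use Sullivan's construction \cite{sullivan} and keep track of genera.

\begin{proof}[Proof of the second part of Theorem~\ref{width}]
Write $\T^3=V_1\cup V_2$, where $V_1$ is a regular neighborhood of the wedge of the three coordinate circles. The three meridians of $V_1$ bound punctured coordinate tori in $V_2$, and these have one triple point.

Begin with $\#^bS^2\times S^1$ and its standard spheres $S_1,\dots,S_b$. Given $i<j<k$ and positive integers $l_1,l_2,l_3$, embed a copy of $V_1$ whose three handles cross $S_i$, $S_j$, $S_k$ respectively in $l_1$, $l_2$, $l_3$ coherently oriented meridian disks, and which misses the spheres otherwise. Cut it out and glue in $V_2$. The maps from $H_1(\partial V_1)$ to $H_1(V_1)$ and $H_1(V_2)$ are onto and have the same kernel, so the first homology is unchanged. Replace the meridian disks by parallel punctured tori. This raises the genera of $S_i,S_j,S_k$ by $l_1,l_2,l_3$ and creates $l_1l_2l_3$ triple points of a common sign. We can choose the sign by reversing a handle. Any number of these operations can be performed disjointly, and the resulting surfaces are still dual to a basis of $H^1$.

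Now take a basis realizing $h=h(Y)$, and let $R=\lceil h^{1/3}\rceil$. Each entry of $a_Y$ can be written as $\pm(d_0+d_1R+d_2R^2)$ with $0\leq d_0,d_1,d_2\leq R$. It is therefore realized by at most three operations, with $l_1,l_2,l_3\leq R$. We obtain $Y'$ with $H_1(Y')=\Z^b$ and $a_{Y'}\cong a_Y$, in which each $S_i$ has genus at most $3R\binom{b-1}{2}$. Hence $w(Y')\leq3b^2R\leq6b^2h^{1/3}$. By Theorem~\ref{cgothm}, $Y'$ is surgery equivalent to $Y$.
\end{proof}

\section{Hyperbolic Pieces}\label{hyperbolic}

Let $M$ be a compact oriented three-manifold whose boundary is a possibly empty union of tori, equipped with affine structures and collars. We call a closed $1$-form on $M$ \emph{standard} if near each boundary torus it is pulled back from a translation-invariant form on that torus. The norm of $x\in H^1(M;\Z)$ is the Thurston norm of the dual class in $H_2(M,\partial M)$.

\begin{proposition}\label{hypprop}
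Suppose that the interior of $M$ is complete hyperbolic of finite volume, and give the boundary tori the affine structures of the cusps. Each $x\in H^1(M;\Z)$ has a standard representative $\hat\xi_x$ such that, for all $x,y,z$,
\[
\Big|\int_M\hat\xi_x\wedge\hat\xi_y\wedge\hat\xi_z\Big|\leq C\|x\|\|y\|\|z\|,\qquad
\sum_{T\subset\partial M}|\langle y\smile z,[T]\rangle|\leq C\|y\|\|z\| .
\]
\end{proposition}

We work in the complete manifold $M^\circ=\Hy^3/\pi_1M$. Fix a Margulis constant $\epsilon$. The points lying on an essential loop of length at most $\epsilon$ form a disjoint union of cusps and tubes around closed geodesics. Call a component $V$ \emph{deep} if it is a cusp or a tube of radius at least $2$, and let $A_V\subset V$ consist of the points within distance $1$ of $\partial V$. A two-torus acts isometrically on $V$, and its orbits foliate $A_V$ by flat \emph{level tori}. Let $M_0$ be the complement in $M^\circ$ of the sets $V-A_V$, for $V$ deep.

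\begin{lemma}\label{thick}
There is a universal $\delta>0$ which bounds from below both the injectivity radius of $M^\circ$ at points of $M_0$ and the intrinsic injectivity radius of every level torus in every $A_V$.
\end{lemma}

\begin{proof}
An isometry of complex length $\ell+i\theta$ moves a point at distance $r$ from its axis by an amount $d$, where
\[
\sinh^2(d/2)=\sinh^2(\ell/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r .
\]
For $r\geq1$, increasing $r$ by at most $1$ multiplies $\sinh(d/2)$ by less than $4$. The same holds for a parabolic and a point moving outward a distance at most $1$. Points of $\partial V$ are moved by at least $\epsilon$, so the injectivity radius on $A_V$ is bounded below. If the core of a tube is short enough, then by the pigeonhole principle some power of it has both $\ell$ and $\theta$ so small that the tube is deep. So the cores of the other tubes have length bounded below. Finally, a closed geodesic on a level torus is either essential in $M^\circ$ or a multiple of a meridian, and meridians in $A_V$ have length at least $2\pi\sinh1$.
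\end{proof}

\begin{lemma}\label{smoothing}
Each $x\in H^1(M;\Z)$ is represented by a smooth closed form $\xi$ on $M^\circ$ with
\[
\int_{M^\circ}|\xi|\leq C\|x\|\qquad\text{and}\qquad\sup_{M_0}|\xi|\leq C\|x\| .
\]
\end{lemma}

\begin{proof}
Take an essential norm-minimizing surface $S$ dual to $x$. Since $M$ is hyperbolic, every component has negative Euler characteristic. Give each closed component a one-vertex triangulation and each other component an ideal triangulation, and straighten the triangles (see \cite{agolbounds} for the ideal case). There are at most $3\|x\|$ triangles, each of area at most $\pi$. So $x$ is dual to a proper piecewise geodesic map of a surface, whose area measure $\nu$ on $M^\circ$ has mass at most $3\pi\|x\|$. Let $\tilde\nu$ be its lift to $\Hy^3$.

Let $u(p)$ be the intersection number of the lifted surface with a path from a basepoint to $p\in\Hy^3$. With the right sign, $u(\gamma p)=u(p)+x(\gamma)$ for $\gamma\in\pi_1M$. The function $u$ has locally bounded variation, and $|Du|\leq\tilde\nu$. Convolve with a fixed smooth radial kernel $k$ of integral $1$, supported in radius $\delta$. The resulting smooth function $U$ has the same equivariance, so $\xi=dU$ descends to $M^\circ$ and represents $x$. For any constant $c$, we have $dU(p)=\int d_pk(p,q)\,(u(q)-c)\,dq$. The $L^1$ Poincar\'e inequality on a hyperbolic ball of radius $\delta$ now gives
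\[
|\xi(p)|\leq C\,\tilde\nu\big(B(p,\delta)\big).
\]
If $p$ lies over $M_0$, the ball embeds in $M^\circ$, which gives the second bound. Integrating over a fundamental domain and unfolding gives the first.
\end{proof}

We have no pointwise control of $\xi$ far inside a deep component. We will replace it there by an invariant form, and the next lemma bounds the cost. Note that the level tori can have arbitrarily large diameter.

For each deep $V$, let $\xi^0$ be the torus-invariant closed form on $V$ that has no radial component and is cohomologous to $\xi$. On each level torus, it is the average of the restriction of $\xi$. If $V$ is a tube, then $\xi^0$ vanishes on the meridian, so it is a constant multiple of the differential of the axial coordinate and is smooth along the core. Put $m_x=|\xi|+|\xi^0|$ on $A_V$. Lemma~\ref{smoothing} gives
\begin{equation}\label{mbounds}
\sup_{A_V}m_x\leq C\|x\|,\qquad\sum_V\int_{A_V}m_x\leq C\|x\| .
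\end{equation}

\begin{lemma}\label{primitive}
There is a function $f_x$ on $V$ with $df_x=\xi-\xi^0$ and $\sup_{A_V}|f_x|\leq C\|x\|$.
\end{lemma}

\begin{proof}
Since $A_V$ has width $1$, some level torus $T$ has $\int_Tm_x\leq\int_{A_V}m_x$. Normalize $f_x$ to vanish at a point $p\in T$. Given $p'\in T$, let $\sigma$ be a shortest segment in $T$ from $p$ to $p'$, and translate it perpendicularly through a distance $\delta/4$.

The strip swept out is embedded. Indeed, if two of its points coincide, then the corresponding points of $\sigma$ are within $\delta/4$ of each other in $T$, and hence along $\sigma$, since $\sigma$ is shortest. The two points then differ by a lattice vector of length less than $\delta$, which must be zero.

It follows that some translate $\sigma'$ has $\int_{\sigma'}m_x\leq(4/\delta)\int_Tm_x$. Joining its endpoints to $p$ and $p'$, and using $|df_x|\leq m_x$ and \eqref{mbounds}, we get $|f_x(p')|\leq C\|x\|$. Every point of $A_V$ is joined to $T$ by a radial segment of length at most $1$.
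\end{proof}

\begin{proof}[Proof of Proposition~\ref{hypprop}]
On each deep $V$, let $\rho$ be a radial function with $|d\rho|\leq2$, equal to $0$ near $\partial V$ and to $1$ near $V-A_V$. Set
\[
\hat\xi_x=\xi-d(\rho f_x)=(1-\rho)\xi+\rho\,\xi^0-f_x\,d\rho
\]
on $V$, and $\hat\xi_x=\xi$ elsewhere. Identify $M$ with $M^\circ$ truncated beyond the $A_V$ in each cusp. Then $\hat\xi_x$ is a standard representative of $x$.

Consider $\hat\xi_x\wedge\hat\xi_y\wedge\hat\xi_z$. It vanishes on $V-A_V$, where none of the three factors has a radial component. Outside the deep components, we bound one factor in $L^1$ and the other two in $L^\infty$, using Lemma~\ref{smoothing}. On $A_V$, since $d\rho\wedge d\rho=0$, its norm is at most
\[
m_xm_ym_z+2\big(|f_x|m_ym_z+m_x|f_y|m_z+m_xm_y|f_z|\big).
\]
In each term, bound one factor $m$ in $L^1$ and the other two factors in $L^\infty$, using \eqref{mbounds} and Lemma~\ref{primitive}. Summing over $V$ proves the first inequality.

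For the second, evaluate $y\smile z$ on a level torus $T$ in the cusp $V$ with $\int_Tm_z\leq\int_{A_V}m_z$. The result is at most $\sup_{A_V}m_y\cdot\int_{A_V}m_z$ in absolute value. Now sum over the cusps and use \eqref{mbounds}.
\end{proof}

\section{Composing the Pieces}\label{composing}

Write $\cN_\R=\cN\otimes\R$ and $a=a_Y$.

\begin{proposition}\label{normalform}
Suppose that $Y$ has no $\T^3$ summand. There are a finite set $\cT\subset\cN$ spanning $\cN_\R$ and, for each $x\in H^1(Y;\Z)$, a real class $x'\in x+\cN_\R$, such that:
\begin{enumerate}
\item $|a(x',y',z')|\leq C\|x\|\|y\|\|z\|$;
\item $\sum_{\tau\in\cT}|a(\tau,y',z')|\leq C\|y\|\|z\|$;
\item $\sum_{\tau_1,\tau_2\in\cT}|a(\tau_1,\tau_2,z')|\leq4\|z\|$;
\item $a(\tau_1,\tau_2,\tau_3)=0$ for all $\tau_1,\tau_2,\tau_3\in\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form and the norm are both additive under connected sum, and there is nothing to prove when $a=0$. So we may assume that $Y$ is irreducible and $a\neq0$. In particular $b\geq3$, and $Y$ is not a Sol manifold. Cut $Y$ along its JSJ tori into hyperbolic and Seifert pieces $M$. Then
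\begin{equation}\label{additive}
\|x\|=\sum_M\|x\|_M,
\end{equation}
where $\|x\|_M$ is the norm of the restriction \cite[Proposition 3.5]{en}. After an isotopy, we may assume that the gluing maps are affine and that the Seifert fibrations are linear on the boundary tori.

\smallskip\noindent\emph{The Seifert pieces.} Let $\pi:M\to O$ be a Seifert piece with regular fiber $\phi$. On a twisted $I$-bundle over the Klein bottle, we use the fibration over the M\"obius band. If $O$ is nonorientable, then $\phi$ has finite order in $H_1(M)$, and every real class on $M$ is pulled back from the underlying surface of $O$.

Suppose that $O$ is orientable, of genus $g$, with orbifold Euler characteristic $\chi$. We claim that $\phi$ has infinite order in $H_1(M)$ and that $\chi<0$. This is standard if $M$ has boundary. If $M=Y$, then $\phi$ has infinite order because $a\neq0$, so $b=2g+1$ and $g\geq1$, and $\chi=0$ would force $Y=\T^3$. A class with $x(\phi)\neq0$ is dual to a horizontal surface, which is a fiber of a fibration and covers $O$ with degree $|x(\phi)|$. Hence $\|x\|_M\geq|x(\phi)||\chi|$ for all $x$. We have $|\chi|\geq g/2$. If $M$ has $k\geq1$ boundary tori, then $|\chi|\geq1/6$ and $k\leq2+|\chi|\leq13|\chi|$. Thus
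\begin{equation}\label{fiberbounds}
g\,|x(\phi)|\leq2\|x\|_M,\qquad k\,|x(\phi)|\leq13\|x\|_M .
\end{equation}
Choose curves $\gamma_1,\dots,\gamma_{2g}$ in $O$, avoiding the cone points, such that $\gamma_{2i-1}$ meets $\gamma_{2i}$ once and all other pairs are disjoint. Choose lifts $\tilde\gamma_j$ of these curves to $M$.

\smallskip\noindent\emph{The set $\cT$.} Let $\cT$ consist of the classes dual to the JSJ tori, to the tori $\pi^{-1}(\gamma_j)$ in the pieces with orientable base, and to a finite collection of vertical tori spanning all vertical tori in each piece with nonorientable base. A class in $\cN$ is dual to a union of incompressible tori. Each of these is isotopic to a JSJ torus or to a vertical torus in a Seifert piece. So $\cT$ spans $\cN_\R$.

\smallskip\noindent\emph{The class $x'$.} First add to $x$ integer multiples of the duals of the tori $\pi^{-1}(\gamma_j)$, so that $x(\tilde\gamma_j)=0$ for all $j$ in every piece with orientable base. We now choose a standard representative of $x$ on each piece.

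On a hyperbolic piece, use Proposition~\ref{hypprop}. On a Seifert piece with nonorientable base, use a standard form pulled back from the base. The wedge of three such forms is zero.

On a Seifert piece with orientable base, fix a standard closed form $\theta$ with period $1$ on $\phi$ and period $0$ on each $\tilde\gamma_j$. Then $x|_M=x(\phi)[\theta]+\pi^*u_x$, where $u_x$ lies in the space $W$ of real classes on the underlying surface that vanish on all $\gamma_j$. Choose representatives $\sigma(u)$, depending linearly on $u\in W$, which vanish near the cone points and have standard pullbacks. We claim that we can arrange
\begin{equation}\label{isotropic}
\Omega(u,v):=\int_O\sigma(u)\wedge\sigma(v)=0\qquad\text{for all }u,v\in W.
\end{equation}
For each boundary circle $c_i$ of $O$, let $\rho_i$ be a function of the collar coordinate, equal to $1$ near $c_i$ and supported in the collar. Then $\int_Od\rho_i\wedge\sigma(v)=\pm v(c_i)$ and $d\rho_i\wedge d\rho_j=0$. An element of $W$ is determined by its values on the $c_i$. So there is a linear map $\beta$ from $W$ to the span of the $d\rho_i$ with $\int_O\beta(u)\wedge\sigma(v)=-\Omega(u,v)/2$. Replacing $\sigma$ by $\sigma+\beta$ gives \eqref{isotropic}.

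Represent $x|_M$ by $x(\phi)\theta+\pi^*\sigma(u_x)$. The wedge of three such forms is a linear combination of forms $\theta\wedge\pi^*(\sigma(u)\wedge\sigma(v))$. By integration along the fibers and \eqref{isotropic}, its integral over $M$ is zero.

Cohomologous translation-invariant forms on a torus are equal, so the forms on the pieces fit together into a closed form on $Y$. Let $x'$ be its class. It agrees with $x$ on every piece, so $x'-x$ is a real combination of duals of JSJ tori.

\smallskip\noindent\emph{The estimates.} Only the hyperbolic pieces contribute to $a(x',y',z')$. So (1) follows from Proposition~\ref{hypprop} and \eqref{additive}.

If $\tau$ is dual to the torus $T$, then $a(\tau,y',z')=\pm\langle y'\smile z',[T]\rangle$. This vanishes if $T=\pi^{-1}(\gamma_j)$, since $y'$ and $z'$ both vanish on $\tilde\gamma_j$. It also vanishes if $T$ lies in, or on the boundary of, a piece with nonorientable base, since both vanish on the fiber. The JSJ tori adjacent to hyperbolic pieces contribute at most $C\|y\|\|z\|$ in total, by Proposition~\ref{hypprop}. Any remaining torus $T$ has a Seifert piece with orientable base on each side, and the two fibers $\phi_+,\phi_-$ are not parallel in $T$. Therefore
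\[
|\langle y'\smile z',[T]\rangle|\leq|y(\phi_+)z(\phi_-)|+|y(\phi_-)z(\phi_+)| .
\]
By \eqref{additive} and \eqref{fiberbounds}, the sum over these tori is at most $13^2\|y\|\|z\|$. This proves (2).

Two tori of our collection are either disjoint or vertical in the same piece, in which case they meet in fibers. Every $\tau\in\cT$ vanishes on every fiber, which proves (4). In (3), the pieces with nonorientable base contribute nothing, and a piece with orientable base contributes $2g|z(\phi)|\leq4\|z\|_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
First suppose that $Y$ has no $\T^3$ summand. Let $Z=\{\sum_{\tau\in\cT}t_\tau\tau:|t_\tau|\leq1\}$. By Lemma~\ref{lattice}, $\cN$ has a basis contained in $Z$. Every element of $\cN_\R$ is congruent modulo $\cN$ to an element of $Z$, so each coset $x+\cN$ has a representative of the form $x'+n$ with $n\in Z$. Expand the product of any three of these classes by trilinearity. Each of the eight terms is bounded by one of the four parts of Proposition~\ref{normalform}.

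In general, write $Y$ as the connected sum of such a manifold and some copies of $\T^3$. Add the standard basis of each $H^1(\T^3;\Z)$ to the basis of $\cN$, and keep the same coset representatives. The new products are $0$ or $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
If $\HFred(Y;\Q)=0$, then the Thurston norm vanishes by Theorem~\ref{detect}. By part (4) of Proposition~\ref{normalform}, every prime summand other than $\T^3$ has zero cup product form. Conversely, $\T^3$ and $S^2\times S^1$ have $\HFred=0$ \cite{absgraded}, and so do their connected sums \cite{hfpa}. Now apply Theorem~\ref{cgothm}.
\end{proof}

\section{Review of Chainmail L-spaces}\label{chainmail}

The results of this section are essentially due to Agol \cite{agolchain}, who builds on work of Matveev and Polyak \cite{mp}. We need a version with a distinguished knot, so we include proofs. We will use the following consequence of the surgery exact triangle \cite[Proposition 2.1]{lens}.

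\begin{lemma}[Ozsv\'ath--Szab\'o]\label{triad}
Let $\alpha,\beta$ be a basis for the homology of the boundary torus of $M$. If the fillings $M(\alpha)$ and $M(\beta)$ are L-spaces and $|H_1(M(\alpha+\beta))|=|H_1(M(\alpha))|+|H_1(M(\beta))|$, then $M(\alpha+\beta)$ is an L-space.
\end{lemma}

A \emph{hanging graph} $\Gamma$ in $S^3=\R^3\cup\{\infty\}$ has the following vertices and edges. The \emph{inner vertices} are balls $D_v\times[1,2]$, for disjoint disks $D_v\subset\R^2$. There is one more vertex, the \emph{ground}, which is the lower half-space. The \emph{inner edges} are disjoint arcs in $\R^2\times\{3/2\}$ joining distinct inner vertices. The \emph{ground edges} are vertical segments from an inner vertex down to the ground. Let $\Lambda(\Gamma)$ be the Laplacian matrix with the row and column of the ground deleted. Its determinant is the number of spanning trees.

Let $X$ be the complement of the interiors of the vertices. In the double of $X$, each edge $e$ doubles to a knot $K_e$. This knot has a meridian $\mu_e$ and a framing $\lambda_e$, the double of a parallel arc. Let $Y(\Gamma)$ be the result of $+1$ surgery on all of these knots, and let $M_e$ be the exterior of $K_e$ after surgery on the others.

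\begin{proposition}[Agol]\label{graphs}
Let $\Gamma$ be a hanging graph.
\begin{enumerate}
\item The matrix $\Lambda(\Gamma)$ presents $H_1(Y(\Gamma))$.
\item For a ground edge $e$, we have $M_e(\mu_e)=Y(\Gamma-e)$ and $M_e(\lambda_e)=Y(\Gamma/e)$, where the contraction $\Gamma/e$, with its loops discarded, is again a hanging graph.
\item If $\Gamma$ is connected, then $Y(\Gamma)$ is an L-space.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first homology of the complement of the edges in $X$ is generated by the $\mu_e$, with a relation $\sum\pm\mu_e=0$ at each inner vertex. Any cycle there is homologous to its mirror image in the double. So the double of a path from the ground to $v$ has a well-defined class $x_v$. By Mayer--Vietoris, doubling adds the $x_v$ as free generators. If $e$ runs from $u$ to $v$, then $\lambda_e=x_v-x_u$, where $x$ is zero at the ground. Setting $\mu_e=-\lambda_e$ turns the relations into the rows of $\Lambda(\Gamma)$.

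(2) Filling along $\lambda_e$ produces the double of $X$ with a tube around $e$ removed. This merges the inner end $v$ of $e$ with the ground. Each inner edge at $v$ can be slid down the vertical strip below it to become a ground edge at its other end. Each other ground edge at $v$ becomes a trivial arc. Its double is a split unknot, on which $+1$ surgery has no effect.

(3) We induct on the number of edges. If there are none, then $Y(\Gamma)=S^3$. Otherwise choose a ground edge $e$. If $\Gamma-e$ is connected, use Lemma~\ref{triad} and the deletion--contraction formula for spanning trees. If it is not, raise the component not containing the ground above the rest of the graph. We then see a sphere in $X$ meeting the graph in a single point of $e$. So $\mu_e$ bounds a disk in $M_e$, and twisting along this disk shows that $Y(\Gamma)\cong Y(\Gamma/e)$.
\end{proof}

Following Lackenby \cite{lackenby}, we say that $M'$ is \emph{$n$-congruent} to $M$ if it is obtained from $M$ by surgery on a framed link in the interior, with all coefficients of the form $1/(nj)$ for integers $j$.

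\begin{proposition}\label{universal}
Let $K$ be a knot in a closed oriented three-manifold, with exterior $M$, and let $n\geq1$. There is a hanging graph $\Gamma$, whose inner vertices and edges form a connected graph, and a ground edge $e$, such that $M_e$ is $n$-congruent to $M$ with $\mu_e$ the meridian of $K$. The same remains true after adding any multiple of $n$ ground edges at each inner vertex.
\end{proposition}

\begin{proof}
Let $P$ be a disk with $g$ round holes centered on a line, and let $\Sigma$ be its double. Let $\beta_i$ be the boundary of the $i$th hole. Let $\gamma_i$ be the double of the segment between holes $i$ and $i+1$. Let $\alpha_i$ be the double of the segment running perpendicular to the line, always on the same side, from hole $i$ to the outer boundary. Dehn twists on these curves generate the mapping class group of $\Sigma$ \cite{lickorish}.

Remove $g$ solid columns from the interior of a ball, so that the part between the tops and bottoms of the columns is $P\times I$. The double of the result is $\Sigma\times I$ with a handlebody attached at each end. Given a word in the twists, perform $\pm1$ surgeries on the corresponding curves at successive levels of $\Sigma\times I$, relative to the surface framing. By Lickorish's theorem, every genus $g$ Heegaard splitting arises in this way. The knot $K$ is isotopic to a nonseparating curve on some Heegaard surface, so we may assume that it is a copy of $\alpha_1$ at one level, on which no surgery is done.

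Call a letter \emph{good} if it is $+1$ surgery on some $\alpha_i$ or $\gamma_i$, or $-1$ surgery on some $\beta_i$. Inserting the $n$th power of a good letter is a $\pm1/n$ surgery. By such insertions, we change each inverse $\sigma^{-1}$ of a good letter to $\sigma^{n-1}$, and we ensure that every $\gamma_i$ occurs.

Now all letters are good, and we read off a graph. The outside of the ball is the ground. Cut the $i$th column at each level where $\beta_i$ occurs; the pieces are the inner vertices. A letter $\gamma_i$ gives an inner edge between adjacent columns, a letter $\alpha_i$ gives a ground edge, and $K$ gives the ground edge $e$. A letter $\beta_i$ gives an inner edge $e'$ across the cut. As in part (2) above, this copy of $\beta_i$ is the core of the $\lambda_{e'}$ filling of $K_{e'}$. Its meridian and surface framing are $\lambda_{e'}$ and $-\mu_{e'}$, so $-1$ surgery on it is $+1$ surgery on $K_{e'}$. The columns lie along one plane, and the ground edges all leave on one side of it. So this is a hanging graph. Adding $n$ ground edges at a vertex amounts to inserting one more $n$th power.
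\end{proof}

\section{Calculations for $b_1=0$}\label{rational}

In this section, $M$ is the exterior of a nullhomologous knot in a rational homology sphere, with meridian $\mu$ and Seifert longitude $\lambda$. Let $G=H_1(M,\partial M)$. Then $H_1(M)=G\oplus\Z$, where the second projection $t$ is intersection with a Seifert surface $F$. The first projection is induced by a map $f:M\to K(G,1)$ sending $\partial M$ to the basepoint. Define
\[
\kappa=f_*[M,\partial M]\in H_3(G),\qquad\omega=f_*[F,\partial F]\in H_2(G).
\]
Let $V$ be the exterior of the unknot in $S^3$, and write $L(q,r)=V(q\mu+r\lambda)$. We identify $H_1(L(q,r))$ with $\Z/q$ using the generator $\mu$.

\begin{lemma}\label{class}
For $q\geq1$, the filling $M(q\mu+r\lambda)$ has first homology $G\oplus\Z/q$. With a suitable sign convention, its fundamental class maps to
\[
\kappa\times[\mathrm{pt}]+\omega\times\mu+[\mathrm{pt}]\times[L(q,r)]\in H_3(G\oplus\Z/q).
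\]
\end{lemma}

\begin{proof}
Pinching $F$ to a disk gives a degree one map $M\to V$ which is the identity on the boundary. Together with $f$, it extends to a map from the filling to $K(G,1)\times L(q,r)$, with image in $(K(G,1)\times V)\cup(\mathrm{pt}\times L(q,r))$. The third homology of this subspace is $H_3(G)\oplus(H_2(G)\otimes H_1(V))\oplus H_3(L(q,r))$. The three components of the fundamental class are found by projecting to $K(G,1)$, by capping with $t$ and then projecting, and by projecting to $L(q,r)$.
\end{proof}

\begin{lemma}\label{congruence}
Let $M'$ be $n$-congruent to $M$, and let $A$ be a finite abelian group whose exponent $\varepsilon$ satisfies $\varepsilon^2\mid n$. Given a map $M\to K(A,1)$, its restriction to the exterior of the surgery link extends over $M'$, with the same image in $A$. The two relative fundamental classes agree in $H_3(K(A,1),Z)$ for any subspace $Z$ containing the image of $\partial M$.
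\end{lemma}

\begin{proof}
The old and new meridians differ by a multiple of $n$ times a longitude, so the map extends. The link exterior carries the first homology of both manifolds, so the images agree. The two classes differ by the classes of the lens spaces formed from the old and new solid tori. Each of these has order $nj$, and its map factors through a surjection $\Z/nj\to\Z/c$ with $c\mid\varepsilon$. Such a surjection sends a generator of $H_3(\Z/nj)$ to $nj/c$ times a generator of $H_3(\Z/c)$, as one sees by pairing with the product of the generator of $H^1(\Z/c;\Z/c)$ and its Bockstein. This is zero, since $c^2\mid n$.
\end{proof}

A congruence usually creates new torsion at primes not dividing $n$. The following lemma, proved in the last section, lets us avoid this.

\begin{lemma}\label{coprime}
Let $\Gamma$ be a hanging graph whose inner vertices and edges form a connected graph, let $v$ be an inner vertex, and let $n\geq1$. Let $\Delta(x)$ be the determinant of $\Lambda(\Gamma)+n\,\mathrm{diag}(x)$, and let $\Delta_v(x)$ be the principal minor omitting $v$. There is a vector $x$ of positive integers such that every prime dividing both $\Delta(x)$ and $\Delta_v(x)$ divides $n$.
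\end{lemma}

\begin{proposition}\label{simple}
Given $M$, there is an exterior $M'$ of a nullhomologous knot in a rational homology sphere with the following properties.
\begin{enumerate}
\item For a suitable identification, its invariants are $(G,\kappa,u\omega)$, where $u$ is prime to $|G|$.
\item There is a nonempty open interval $J\subset\R$ such that $M'(q\mu'+r\lambda')$ is an L-space whenever $r/q\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $d=|G|$ and $n=d^4$. Take $\Gamma$ and $e$ from Proposition~\ref{universal}, and let $v$ be the inner end of $e$. Apply Lemma~\ref{coprime} to $\Gamma-e$ and $v$, add $nx_w$ ground edges at each inner vertex $w$, and let $M'=M_e$ for the enlarged graph. By Proposition~\ref{graphs}, the fillings of $M'$ along $\mu_e$, $\lambda_e$ and $\mu_e+\lambda_e$ are L-spaces, whose first homology groups have orders $\Delta$, $\Delta_v$ and $\Delta+\Delta_v$. So $|H_1|$ is linear and positive on the cone spanned by $\mu_e$ and $\lambda_e$. By repeated use of Lemma~\ref{triad}, all the fillings in this cone are L-spaces. This will give (2).

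Let $\lambda'$ be the rational longitude of $M'$, let $o$ be its order in $H_1(M')$, and let $G'=H_1(M',\partial M')$. By duality, $|G'|$ is the order of the torsion subgroup of $H_1(M')$. The standard formula $|H_1(M'(\alpha))|=o\,|G'|\,|\alpha\cdot\lambda'|$ gives
\[
\gcd(\Delta,\Delta_v)=o\,|G'| .
\]
Only primes dividing $d$ can divide this number. Since $M'(\mu_e)$ is $n$-congruent to $M(\mu)$, we have $H_1(M'(\mu_e))\otimes\Z/n\cong G$. As $n=d^4$, each prime dividing $d$ occurs to the same power in $\Delta$ as in $d$. Hence $o\,|G'|$ divides $d$.

Now apply Lemma~\ref{congruence} to the map $(f,t\bmod d^2)$ from $M$ to $K(G,1)\times K(\Z/d^2,1)$, with $Z=\mathrm{pt}\times K(\Z/d^2,1)$. We obtain a map $(f',\bar t)$ on $M'$ with the same relative class. Its first component is constant on $\partial M'$ and induces a surjection $G'\to G$. Therefore $o=1$ and $G'\cong G$. In particular, $M'$ is the exterior of a nullhomologous knot. Projecting the relative class to $K(G,1)$ shows that $\kappa'=\kappa$.

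The homomorphism $\bar t:G'\oplus\Z\to\Z/d^2$ is onto, and it sends $G'$ into $d\Z/d^2\Z$. So, modulo $d$, it is a unit multiple of the projection $t'$. Cap the relative class with the reduction of $\bar t$ mod $d$ and project to $K(G,1)$. This shows that $\omega$ and $\omega'$ are unit multiples of each other in $H_2(G;\Z/d)$. Since $d$ annihilates $H_2(G)$, the map $H_2(G)\to H_2(G;\Z/d)$ is injective, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lspaces}]
Let $Y$ be a rational homology sphere such that $H=H_1(Y)$ has a cyclic subgroup of index at most $k$. For each prime $p$, write the $p$-part of $H$ as $C_p\oplus H_p'$, where $C_p$ is cyclic of the largest possible order. Then $\prod|H_p'|\leq k$. If $H_p'$ has smaller exponent than $C_p$, let $c_p$ generate $C_p$; by nondegeneracy of the linking form, its self-linking has order $|C_p|$. Otherwise $|C_p|\leq|H_p'|$, and we let $c_p=0$. The element $c=\sum c_p$ and its self-linking then have the same order $q$, and $|H|\leq k^2q$.

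Let $M$ be the exterior of a knot representing $c$. By the condition on self-linking, a rational Seifert surface meets $\partial M$ in a primitive class, which has intersection number $\pm q$ with the meridian. So $M$ is also the exterior of a nullhomologous knot, $Y=M(q\mu+r\lambda)$ for some $r$ prime to $q$, and $G=H/\langle c\rangle$ has order at most $k^2$.

There are finitely many possible triples $(G,\kappa,\omega)$. There are also finitely many surgery equivalence classes with $|H|$ below any given bound, by Theorem~\ref{cgothm}. So it suffices to fix the triple, fix $M'$, $u$ and $J$ as in Proposition~\ref{simple}, and treat all large $q$.

Let $d'=\gcd(|G|,q)$, and let $s$ be a unit mod $q$ with $s\equiv u\pmod{d'}$. Consider the automorphism of $G\oplus\Z/q$ which multiplies the second summand by $s$. It sends $\omega\times\mu$ to $u\omega\times\mu$, because $d'$ annihilates $H_2(G)\otimes\Z/q$. Comparing linking forms, it sends $[L(q,r)]$ to $[L(q,r')]$ whenever $r'\equiv s^{-2}r\pmod q$. By Lemma~\ref{class} and Theorem~\ref{cgothm}, $Y$ is surgery equivalent to $M'(q\mu'+r'\lambda')$ for every such $r'$. It remains to find one with $r'/q\in J$.

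The available residues $r'$ form a coset of the subgroup $\{s^2:s\equiv1\bmod d'\}$ of $(\Z/q)^\times$. This subgroup has index $m\leq2^{\nu+1}|G|$, where $\nu$ is the number of primes dividing $q$. Expand the indicator function of the coset in Dirichlet characters. The P\'olya--Vinogradov inequality bounds the sum of a nonprincipal character over any interval by $C\sqrt q\log q$ \cite[Chapter 23]{davenport}. So the number of integers in $qJ$ that lie in the coset is at least
\[
\frac{|J|\,\varphi(q)-2^{\nu}}{m}-C\sqrt q\log q .
\]
Since $2^\nu=q^{o(1)}$ and $\varphi(q)=q^{1-o(1)}$, this is positive for large $q$.

For the last statement of the theorem, take $k=|H_1(Y)|$.
\end{proof}

\section{Proof of the Existence of Coprime Determinants}

It remains to prove Lemma~\ref{coprime}. Let $R=\Z[1/n]$. We first give an elementary special case of the well-known principle that coprime polynomials take coprime values.

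\begin{lemma}\label{values}
Let $f_1,\dots,f_l\in R[x_1,\dots,x_m]$ have degree at most one in each variable and no common nonunit factor. Let $g$ be a nonzero polynomial. There is a vector $x$ of positive integers such that $g(x)\neq0$ and the $f_i(x)$ generate the unit ideal of $R$.
\end{lemma}

\begin{proof}
We induct on $m$. The case $m=0$ holds because $R$ is a principal ideal domain. Write $f_i=\alpha_i+\beta_ix_m$, and let $g_0$ be the leading coefficient of $g$ in $x_m$. If all the $\beta_i$ vanish, apply the inductive hypothesis to the $\alpha_i$ and $g_0$, and take $x_m$ large.

Otherwise some $D=\alpha_i\beta_j-\alpha_j\beta_i$ is nonzero, since if not, Gauss's lemma would give the $f_i$ a common factor involving $x_m$. The $\alpha_i$ and $\beta_i$ together have no common factor. By induction, we can fix $x_1,\dots,x_{m-1}$ so that $Dg_0\neq0$ and the values of the $\alpha_i$ and $\beta_i$ generate the unit ideal. A prime $p\nmid n$ dividing all the values $f_i$ must divide $D$. For each of these finitely many primes, at most one residue of $x_m$ mod $p$ makes all the $f_i$ vanish. Choose $x_m$ large and outside these residues.
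\end{proof}

\begin{proof}[Proof of Lemma~\ref{coprime}]
By Lemma~\ref{values}, it is enough to show that $\Delta$ and $\Delta_v$ have no common nonunit factor in $R[x]$. The top coefficient of $\Delta$ is a power of $n$, so there is no constant one.

Suppose that $\Delta=PQ$, where $P$ is nonconstant and divides $\Delta_v$. Then $P$ does not involve $x_v$. It involves some other variable $x_w$, and $Q$ does not involve $x_w$, since $\Delta$ has degree one in it. It follows that
\[
\partial_v\Delta\cdot\partial_w\Delta-\Delta\cdot\partial_v\partial_w\Delta=0 .
\]
By the Desnanot--Jacobi identity, the left side is $n^2$ times the square of the $(v,w)$ cofactor of the symmetric matrix $\Lambda(\Gamma)+n\,\mathrm{diag}(x)$. For positive $x$, this matrix is positive definite with nonpositive off-diagonal entries, and it is irreducible because the inner graph is connected. All entries of its inverse are therefore positive. So the cofactor is nonzero, which is a contradiction.
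\end{proof}

\end{document}
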